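\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title[Jump-Diffusions without a Moving Frame]{Jump-Diffusions in Hilbert Spaces without a Moving Frame: Sharp Conditions for C\`adl\`ag Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the dilation hypothesis from the existence and uniqueness theorem of Filipovi\'c, Tappe and Teichmann for path-dependent stochastic partial differential equations (SPDEs) with Wiener and Poisson noise. For an arbitrary $C_0$-semigroup $S$ we obtain c\`adl\`ag solutions under an $L^2\log^\kappa L$ condition on the noise coefficients, provided that $\kappa>\frac2\pi\arccos\frac1K$, where $K=\limsup_{t\downarrow0}\|S_t\|$. For every $K$ this range of exponents is exact. In particular, Markovian Lipschitz equations with jumps have c\`adl\`ag solutions for every $C_0$-semigroup. We also show that the theorem holds with no additional condition on the coefficients if and only if $S$ is pseudo-contractive for an equivalent $2$-smooth norm, and that this is strictly weaker than having a dilation.
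\end{abstract}

\maketitle

\section{Introduction}

Let $A$ generate a $C_0$-semigroup $S$ on a separable Hilbert space $H$. We consider the SPDE
\begin{equation}\label{spde}
\left\{
\begin{array}{rcl}
dr_t&=&(Ar_t+\alpha(r)_t)dt+\sigma(r)_tdW_t+\int_E\gamma(r)(t,x)(\mu(dt,dx)-F(dx)dt)\medskip\\
r|_{[0,t_0]}&=&h,
\end{array}
\right.
\end{equation}
where $W$ is a Wiener process, $\mu$ is a Poisson random measure, and the coefficients may depend on the past of the solution. Under Lipschitz conditions, a Picard iteration in mean square produces a solution at every fixed time, whatever the semigroup. The difficulty lies in the trajectories. Filipovi\'c, Tappe and Teichmann \cite[Thm.~8.8]{FTT} obtain c\`adl\`ag paths with a square-integrable supremum by their method of the moving frame. It requires a dilation
\begin{equation}\label{dilation}
S_t=\pi U_t\ell,\quad t\ge0,
\end{equation}
where $U$ is a $C_0$-group on another Hilbert space and $\ell,\pi$ are bounded operators.

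Some hypothesis is needed. Veraar and van Winden \cite{VvW} have recently solved a long-standing problem (see \cite{NV20}) by constructing a stochastic convolution with square-integrable integrand and unbounded paths. In this article we determine what can replace (\ref{dilation}). We set
\begin{equation}\label{theta}
K_S:=\limsup_{t\downarrow0}\|S_t\|\in[1,\infty),\qquad \vartheta(K):=\frac2\pi\arccos\frac1K\in[0,1),
\end{equation}
and write $a_t=\|\sigma_t\|^2+\int_E\|\gamma(t,x)\|^2F(dx)$ for the energy density of the noise. Our results are the following.
\begin{itemize}
\item For every semigroup, the stochastic convolution is c\`adl\`ag as soon as $\int_0^Ta_t\log^\kappa(e+a_t)dt<\infty$ almost surely for some $\kappa>\vartheta(K_S)$. The theorem of \cite{FTT} holds under a corresponding growth condition (Theorems \ref{thm-conv} and \ref{thm-main}). For Markovian equations this condition is automatic (Corollary \ref{cor-markov}).
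\item For every $K\ge1$ these statements fail at $\kappa=\vartheta(K)$ for some analytic semigroup with $K_S=K$ (Theorem \ref{thm-sharp}). Hence an exponent $\kappa$ works for all $C_0$-semigroups if and only if $\kappa\ge1$.
\item The theorem of \cite{FTT} holds for a given semigroup and all of its admissible coefficients if and only if $S$ is pseudo-contractive for an equivalent $2$-smooth norm (Theorem \ref{thm-char}). Such a semigroup need not have a dilation (Proposition \ref{prop-example}).
\end{itemize}

The exponent $\vartheta(K)$ has a geometric origin. We evaluate the convolution at a stopping time and cut the noise into consecutive pieces. Their contributions are not orthogonal in $L^2(\Omega;H)$. However, up to a small error they form a basic sequence whose basis constant is the bound $K$ of the semigroup. An entropy estimate shows that on a grid of $N$ times about $\log N$ pieces suffice. Finally, for a basic sequence of length $n$ in a Hilbert space, Pythagoras' theorem fails at most by a factor of order $n^{\vartheta(K)}$.

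For arbitrary semigroups, two sufficient conditions for path regularity have been available, both for Wiener noise. The factorization method \cite{DKZ} needs $\int_0^Ta_t^pdt<\infty$ for some $p>1$, and the chaining argument of \cite{VvW} needs a deterministic integrable majorant of $a$. Theorem \ref{thm-conv} covers both cases and allows jumps. With jumps, the general results known to us require contractivity or a dilation, see \cite{Kot,HS,PZ,ZBL} and the recent article \cite{CCFM}. The use of dilations is due to Hausenblas and Seidler \cite{HS}. Maximal inequalities for contractions on $2$-smooth spaces are known \cite{NZ,ZBL,NV22}, so the new part of Theorem \ref{thm-char} is the necessity. The question whether such a renorming always exists was raised in \cite[Sec.~2.1]{NV22}, and a necessary condition in terms of square functions is given in \cite{VvW}.

The article is organized as follows. Section \ref{sec-setting} fixes the notation. Section \ref{sec-discrete} contains the central estimate, which we carry over to continuous time in Section \ref{sec-paths}. In Sections \ref{sec-spde} and \ref{sec-markov} we solve (\ref{spde}). Sections \ref{sec-sharp} and \ref{sec-char} show that our conditions on the coefficients and on the semigroup are optimal. The required facts about basic sequences are proved in Appendix \ref{app}.

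\section{Stochastic convolutions in Hilbert spaces}\label{sec-setting}

\subsection{Setting and definitions}
We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\P)$ with the usual conditions. The space $H\neq\{0\}$ is real, and $\|\cdot\|_2$ denotes the norm of $L^2(\Omega)$ or $L^2(\Omega;H)$. As in \cite[Sec.~2]{FTT}, $W$ is a non-zero $Q$-Wiener process, $L_2^0$ is the associated space of Hilbert--Schmidt operators, and $\mu$ has compensator $dt\otimes F(dx)$ with $F$ a $\sigma$-finite measure on $E$. We write $\tilde\mu$ for the compensated measure. The letter $C$ denotes constants that may change from line to line.

A \emph{driving martingale} is a c\`adl\`ag, locally square-integrable, $H$-valued martingale $M$ with $M_0=0$ such that $\|M\|^2-\int_0^\cdot a_sds$ is a local martingale for some predictable $a\ge0$. We call $a$ its \emph{energy density}. The main example is
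\[
M_t=\int_0^t\Phi_sdW_s+\int_0^t\!\!\int_E\Psi(s,x)\tilde\mu(ds,dx),\qquad a_t=\|\Phi_t\|_{L_2^0}^2+\int_E\|\Psi(t,x)\|^2F(dx).
\]
The stochastic convolution $X_t:=\int_0^tS_{t-s}dM_s$ is defined for each $t$ up to a null set, see \cite[Chap.~8]{PZ}. We call a version of $X$ \emph{regular} if it is c\`adl\`ag and $\Delta X=\Delta M$.

Suppose that $M$ is square-integrable and $\|S_t\|\le K$ for all $t$. Then
\begin{equation}\label{ito}
\E\bigg[\Big\|\int_s^tS_{t-u}dM_u\Big\|^2\,\bigg|\,\F_s\bigg]\le K^2\,\E[\|M_t-M_s\|^2\,|\,\F_s].
\end{equation}
The operators $R_m:=m(m-A)^{-1}$ satisfy $\|R_m\|\le K$ and tend strongly to the identity. By integration by parts, the convolution of $R_mM$ has the regular version
\begin{equation}\label{yosida}
R_mM_t+\int_0^tS_{t-s}AR_mM_sds.
\end{equation}

\subsection{Conditions on the semigroup}

\begin{definition}\label{def-smooth}
The semigroup $S$ is {\rm smoothly pseudo-contractive} if there are an equivalent norm $|\cdot|$ on $H$ and constants $\omega,D\ge0$ such that
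\begin{equation}\label{smooth}
|S_tx|\le e^{\omega t}|x|,\qquad |x+y|^2+|x-y|^2\le2|x|^2+D|y|^2
\end{equation}
for all $t\ge0$ and $x,y\in H$.
\end{definition}

\begin{assumption}\label{ass-kappa}
Either $\kappa>\vartheta(K_S)$, or $\kappa=0$ and $S$ is smoothly pseudo-contractive.
\end{assumption}

With $\kappa=1$ this assumption holds for every $C_0$-semigroup.

\section{A maximal inequality in discrete time}\label{sec-discrete}

In this section we suppose that $\|S_t\|\le K$ for all $t\ge0$. We fix $N\ge2$, times $t_0<\dots<t_N$ and a filtration $(\G_k)_{k=0}^N$, and we set $n:=1+\lceil\log_2N\rceil$ and $S_{k,j}:=S_{t_k-t_j}$. Stopping times take values in $\{0,\dots,N\}$. Let $\M$ be the Hilbert space of $H$-valued martingale difference sequences $d=(d_1,\dots,d_N)$ with $\|d\|_\M^2:=\sum_j\|d_j\|_2^2<\infty$, and let
\[
X_k(d):=\sum_{j\le k}S_{k,j}d_j.
\]
We begin with a conditional form of the Rademacher--Menshov inequality.

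\begin{lemma}\label{lem-RM}
Let $\varrho$ be a stopping time, let $\varrho=k_0\le k_1\le\dots\le k_m\le N$ be $\G_\varrho$-measurable integers, and let $d\in\M$ with $d_j=0$ for $j\le\varrho$. Then
\[
\Big\|\max_{l\le m}\|X_{k_l}(d)\|\Big\|_2\le K^2(1+\log_2m)\|d\|_\M.
\]
\end{lemma}

\begin{proof}
For a dyadic interval $J=(b,c]\subset(0,m]$ with integer endpoints put $\xi_J:=\sum_{k_b<j\le k_c}S_{k_c,j}d_j$. The operator $\one_{\{k_b<j\le k_c\}}S_{k_c,j}$ is $\G_{j-1}$-measurable. Hence $\sum_{|J|=2^i}\|\xi_J\|_2^2\le K^2\|d\|_\M^2$ for each $i$. Every interval $(0,l]$ is a disjoint union of dyadic intervals of distinct lengths, so
\[
\|X_{k_l}(d)\|\le K\sum_{0\le i\le\log_2m}\Big(\sum_{|J|=2^i}\|\xi_J\|^2\Big)^{1/2}.\qedhere
\]
\end{proof}

The next lemma is the key step. It is essential that the first constant on the right-hand side is exactly $K$.

\begin{lemma}\label{lem-basis}
Let $\varrho,\tau$ be stopping times, let $d\in\M$ with $d_j=0$ for $j>\tau$, and put $d_j':=d_j\one_{\{j\le\varrho\}}$. Then, with $C$ depending only on $K$,
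\[
\|X_\tau(d')\|_2\le K\|X_\tau(d)\|_2+C(\log n)\|d\|_\M.
\]
\end{lemma}

\begin{proof}
Replacing $\varrho$ by $\varrho\wedge\tau$, we may assume $\varrho\le\tau$. Consider the conditional quantiles
\[
q(s):=\min\{k:\P(\tau\le k\,|\,\G_\varrho)\ge s\}\ge\varrho,\quad 0<s\le1.
\]
After adjoining an independent uniform random variable, we can write $\tau=q(\upsilon)$, where $\upsilon$ is uniform on $(0,1]$ and independent of $\G_\varrho$. To do so, spread each atom of the conditional law uniformly over its interval of levels. The random function
\[
\phi(s):=\|X_{q(s)}(d')\|=\|S_{q(s),\varrho}X_\varrho(d)\|
\]
is $\G_\varrho$-measurable, and therefore $\|X_\tau(d')\|_2^2=\E\int_0^1\phi(s)^2ds$.

For $k\ge\tau$ we have $X_k(d)=S_{k,\tau}X_\tau(d)$, and thus
\[
\|X_k(d')\|\le K\|X_\tau(d)\|+\|X_k(d-d')\|.
\]
Let $m:=n^2$, fix $s\in(0,\frac1m]$, and put $k_l:=q(s+\frac lm)$ for $1\le l<m$. On the event $B_l:=\{\frac{l-1}m<\upsilon\le\frac lm\}$ we have $k_l\ge\tau$. Consequently,
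\[
\sum_{l=1}^{m-1}\one_{B_l}\,\phi\big(s+\tfrac lm\big)\le K\|X_\tau(d)\|+\max_l\|X_{k_l}(d-d')\|.
\]
The events $B_l$ are disjoint and independent of $\G_\varrho$, so Lemma \ref{lem-RM} yields
\[
\frac1m\sum_{l=1}^{m-1}\E\,\phi\big(s+\tfrac lm\big)^2\le b^2,\qquad b:=K\|X_\tau(d)\|_2+K^2(1+\log_2m)\|d\|_\M.
\]
Averaging over $s$ gives $\E\int_{1/m}^1\phi(s)^2ds\le b^2$. Lemma \ref{lem-RM}, applied with the times $0,1,\dots,N$, also shows $\|X_\varrho(d)\|_2\le K^2n\|d\|_\M$. Hence $\E\int_0^{1/m}\phi(s)^2ds\le K^6\|d\|_\M^2$, which completes the proof.
\end{proof}

We now cut $d\in\M$ into pieces of small energy. Given $\delta>0$, define $\varrho_0:=0$ and
\begin{equation}\label{blocks}
\begin{gathered}
V_k:=\sum_{j\le k}\big(\|d_j\|^2+\E[\|d_j\|^2\,|\,\G_{j-1}]\big),\\
\varrho_i:=\inf\{k>\varrho_{i-1}:V_k-V_{\varrho_{i-1}}>\delta\}\wedge N,\qquad d_j^i:=d_j\one_{\{\varrho_{i-1}<j\le\varrho_i\}}.
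\end{gathered}
\end{equation}
The following proof combines a self-normalized exponential bound, as in \cite{Del}, with the usual entropy inequality.

\begin{lemma}\label{lem-entropy}
For every stopping time $\tau$ we have, with $C$ depending only on $K$,
\[
\sum_{i=1}^n\|X_\tau(d^i)\|_2^2\le C(n\delta+\|d\|_\M^2).
\]
\end{lemma}

\begin{proof}
For deterministic $k$ let
\[
x_i(k):=\frac1{8K^2\delta}\bigg\|\sum_{\varrho_{i-1}<j<\varrho_i,\ j\le k}S_{k,j}d_j\bigg\|^2,
\]
which is $\G_{\varrho_i}$-measurable. Separating the last term of each piece, we get
\[
\sum_{i=1}^n\|X_\tau(d^i)\|_2^2\le16K^2\delta\sum_{i=1}^n\E\,x_i(\tau)+2K^2\|d\|_\M^2.
\]
So it suffices to show $\sum_i\E\,x_i(\tau)\le5n$. We first claim that
\begin{equation}\label{subgauss}
\E[e^{x_i(k)}\,|\,\G_{\varrho_{i-1}}]\le4.
\end{equation}
Put $z_j:=(K^2\delta)^{-1/2}\one_{\{\varrho_{i-1}<j\le k\}}S_{k,j}d_j$ and $Y_l:=\sum_{j\le l}z_j$, so that $x_i(k)=\frac18\|Y_{\varrho_i-1}\|^2$. By (\ref{blocks}),
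\begin{equation}\label{small}
\sum_{j<\varrho_i}\big(\|z_j\|^2+\E[\|z_j\|^2\,|\,\G_{j-1}]\big)\le1.
\end{equation}
The function $\psi(x):=(1+\|x\|^2)^{1/2}$ satisfies $\psi(x+y)\le\psi(x)+\langle x,y\rangle/\psi(x)+\frac12\|y\|^2$. Therefore
\[
\|Y_{\varrho_i-1}\|\le\frac32+\sum_{j<\varrho_i}\zeta_j,\qquad\zeta_j:=\frac{\langle Y_{j-1},z_j\rangle}{\psi(Y_{j-1})}.
\]
The $\zeta_j$ are real martingale differences with $|\zeta_j|\le\|z_j\|$. For real $y$ we have
\[
e^{y-y^2/2}\le(1-y+y^2/2)^{-1}\le1+y+y^2/2.
\]
Hence, for $u>0$, the process
\[
\exp\sum_{j\le l}\Big(u\zeta_j-\frac{u^2}2\zeta_j^2-\frac{u^2}2\E[\zeta_j^2\,|\,\G_{j-1}]\Big)
\]
is a positive supermartingale, equal to $1$ up to time $\varrho_{i-1}$. By (\ref{small}) it exceeds $e^{u^2/2}$ at some time on the event $\{\|Y_{\varrho_i-1}\|>\frac32+u\}$. This event therefore has conditional probability at most $e^{-u^2/2}$. Integrating bounds the left-hand side of (\ref{subgauss}) by $2e^{9/16}<4$.

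Now let $p_i(k):=\P(\tau=k\,|\,\G_{\varrho_i})$ and $y_i:=\log(p_i(\tau)/p_{i-1}(\tau))$. Conditioning first on $\G_{\varrho_i}$ and then using (\ref{subgauss}), we obtain
\[
\E\,e^{x_i(\tau)-y_i}\le\sum_k\E[p_{i-1}(k)e^{x_i(k)}]\le4.
\]
Moreover, $x_i(\tau)\le y_i+e^{x_i(\tau)-y_i}$ and $\sum_{i=1}^ny_i\le-\log p_0(\tau)$. Since $\tau$ takes at most $N+1$ values, $\E[-\log p_0(\tau)]\le\log(N+1)\le n$. Thus $\sum_i\E\,x_i(\tau)\le5n$.
\end{proof}

\begin{proposition}\label{prop-discrete}
Let $\kappa>\vartheta(K)$. There is a constant $C$, depending only on $K$ and $\kappa$, such that
\[
\P\Big(\max_{k\le N}\|X_k(d)\|>\lambda\Big)\le\frac{Cn^{\kappa/2}\|d\|_\M}\lambda,\quad d\in\M,\ \lambda>0.
\]
\end{proposition}

\begin{proof}
We may assume $\|d\|_\M=1$ and $R:=\lambda n^{-\kappa/2}\ge1$. Let
\[
\tau:=\inf\{k:\|X_k(d)\|>\lambda\}\wedge N
\]
and replace $d_j$ by $d_j\one_{\{j\le\tau\}}$, which does not increase $\|d\|_\M$. Define the pieces $d^i$ by (\ref{blocks}) with $\delta:=R/n$.

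Choose $K_1>K$ with $\vartheta(K_1)<\kappa$. For $b>0$ consider the vectors
\[
u_i:=(X_\tau(d^i),b\,d^i)\in L^2(\Omega;H)\oplus\M,\quad i=1,\dots,n.
\]
Given real numbers $c_i$, we apply Lemma \ref{lem-basis} to $d^c:=\sum_{i\le n}c_id^i$ and $\varrho=\varrho_j$. Together with Young's inequality this gives
\[
\Big\|\sum_{i\le j}c_iu_i\Big\|^2\le K_1^2\|X_\tau(d^c)\|_2^2+(C_1\log^2n+b^2)\|d^c\|_\M^2,
\]
where $C_1=C_1(K,K_1)$. If $b^2:=C_1(K_1^2-1)^{-1}\log^2n$, the right-hand side equals $K_1^2\|\sum_{i\le n}c_iu_i\|^2$. So $(u_i)$ has basis constant at most $K_1$. Proposition \ref{prop-upper} and Lemma \ref{lem-entropy} now yield
\[
\Big\|\sum_{i=1}^nX_\tau(d^i)\Big\|_2^2\le Cn^{\vartheta(K_1)}(R+1+b^2)\le Cn^\kappa R.
\]
On $\{V_N\le R\}$ we have $\varrho_n=N$, and hence $\sum_{i\le n}d^i=d$. Since $\E V_N\le2$, we conclude that
\[
\P(\|X_\tau(d)\|>\lambda)\le\frac2R+\frac{Cn^\kappa R}{\lambda^2}=\frac{2+C}R.\qedhere
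\]
\end{proof}

\section{Path properties of stochastic convolutions}\label{sec-paths}

We fix $T>0$. In the next two lemmas, $g$ is a strictly positive probability density on $[0,T]$ and $\nu:=g\,dt$. Let $\mathcal I_l$ be the partition of $(0,T]$ into $2^l$ half-open intervals of equal $\nu$-measure. The endpoints of all these intervals form a countable dense set, and $X^*$ denotes the supremum of $\|X_t\|$ over this set. For a c\`adl\`ag version it is the supremum over $[0,T]$. The constants below depend neither on $g$ nor on the filtered probability space.

To control the convolution between grid points we adapt Chentsov's device of estimating the smaller of two adjacent increments, see \cite[Sec.~10]{Bil}.

\begin{lemma}\label{lem-bounded}
Suppose that $\|S_t\|\le K$ for all $t$, that $\kappa>\vartheta(K)$, and that for some constant $B>0$
\begin{equation}\label{density}
\E[\|M_t-M_s\|^2\,|\,\F_s]\le B\nu((s,t]),\quad0\le s\le t\le T.
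\end{equation}
Then $X$ has a regular version on $[0,T]$, and, with $C=C(K,\kappa)$,
\begin{equation}\label{bounded}
\P(X^*>\lambda)\le\frac C\lambda\big(l^{\kappa/2}\|M_T\|_2+B^{1/2}2^{-l/4}\big),\quad l\in\N,\ \lambda>0.
\end{equation}
\end{lemma}

\begin{proof}
The operators $S_t$ are contractions for the norm $|x|_S:=\sup_{t\ge0}\|S_tx\|$, and $\|x\|\le|x|_S\le K\|x\|$. Hence
\[
\xi((s,t]):=\Big|\int_s^tS_{t-u}dM_u\Big|_S
\]
is subadditive over adjacent intervals. Fix $m\in\N$. For $I=(s,s']\in\mathcal I_j$ with $j\le m$, let $Z(I)$ be the maximum of $\xi((s,t])$ over the endpoints $t\in I$ of the partition $\mathcal I_m$. If $I',I''\in\mathcal I_{j+1}$ are the halves of $I$, then
\[
Z(I)\le Z(I')+Z(I'')=\max\{Z(I'),Z(I'')\}+\min\{Z(I'),Z(I'')\}.
\]
Write $\mathcal I_l(I)$ for the set of those $J\in\mathcal I_l$ contained in $I$. By iteration we obtain, for $j\le l\le m$,
\begin{equation}\label{chain}
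\max_{J\in\mathcal I_l(I)}Z(J)\le\max_{J\in\mathcal I_m(I)}\xi(J)+\sum_{i=l}^{m-1}\bigg(\sum_{J\in\mathcal I_i(I)}Z(J')^2Z(J'')^2\bigg)^{1/4}.
\end{equation}
Let $\|\cdot\|_{2,s}$ denote the conditional $L^2$-norm given $\F_s$. Let $c$ be the least constant such that $\|Z(I)\|_{2,s}\le cB^{1/2}2^{-j/2}$ for all $j\le m$ and $I=(s,s']\in\mathcal I_j$. It is finite by (\ref{ito}) and (\ref{density}). Conditioning at the common endpoint of $J'$ and $J''$ gives
\[
\E[Z(J')^2Z(J'')^2\,|\,\F_s]\le c^4B^24^{-i},\quad J\in\mathcal I_i(I).
\]
There are $2^{i-j}$ such intervals, so (\ref{chain}) and (\ref{ito}) imply
\begin{equation}\label{chain2}
\Big\|\max_{J\in\mathcal I_l(I)}Z(J)\Big\|_{2,s}\le K^2\|M_{s'}-M_s\|_{2,s}+7cB^{1/2}2^{-(j+l)/4},
\end{equation}
where the last term is absent if $l=m$.

Take $l=(j+16)\wedge m$. By subadditivity, $Z(I)$ is at most $\max_{J\in\mathcal I_l(I)}Z(J)$ plus the maximum of $\xi((s,t])$ over at most $2^{16}$ points $t\in I$. Therefore
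\[
c\le2^8K^2+K^2+\tfrac7{16}c,
\]
and $c$ is bounded independently of $m$.

Now fix $l$, apply (\ref{chain2}) with $I=(0,T]$, and let $m\to\infty$. If $t_0,\dots,t_N$ are the endpoints of $\mathcal I_l$, we get
\[
X^*\le K\max_k\|X_{t_k}\|+Z,\qquad\|Z\|_2\le C\big(\|M_T\|_2+B^{1/2}2^{-l/4}\big).
\]
We have $X_{t_k}=X_k(d)$ for $d_k:=\int_{t_{k-1}}^{t_k}S_{t_k-s}dM_s$, and $\|d\|_\M\le K\|M_T\|_2$. Thus (\ref{bounded}) follows from Proposition \ref{prop-discrete}.

The martingales $M-R_mM$ satisfy (\ref{density}) with constant $(1+K)^2B$, and $\|M_T-R_mM_T\|_2\to0$. Apply (\ref{bounded}) to them, and let first $m$ and then $l$ tend to infinity. It follows that the processes (\ref{yosida}) converge uniformly on $[0,T]$ in probability. Their limit is a regular version of $X$.
\end{proof}

\begin{lemma}\label{lem-log}
Suppose that either $\|S_t\|\le K$ for all $t$ and $\kappa>\vartheta(K)$, or $\kappa=0$ and (\ref{smooth}) holds with $\omega=0$. There is a constant $C_0$ such that, whenever
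\[
\int_0^Ta_t\log^\kappa\Big(e+\frac{a_t}{g(t)}\Big)dt\le1\quad\text{almost surely,}
\]
$X$ has a regular version on $[0,T]$ and $\P(X^*>\lambda)\le C_0/\lambda$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
In the first case choose $\kappa'\in(\vartheta(K),\kappa)$. For $j\ge0$ let $M^j$ be the integral with respect to $M$ of the indicator of $\{2^j\le\log(e+a/g)<2^{j+1}\}$, and let $X^j$ be its convolution. Then $\|M_T^j\|_2^2\le2^{-j\kappa}$, and (\ref{density}) holds with $B=\exp(2^{j+1})$. Lemma \ref{lem-bounded}, with $\kappa'$ and $l=2^{j+3}$, gives
\[
\P((X^j)^*>\lambda)\le\frac C\lambda\big(2^{-j(\kappa-\kappa')/2}+(e/4)^{2^j}\big)\le\frac{Cq^{2j}}\lambda
\]
for some $q\in(0,1)$. Hence
\[
\P\Big(\sum_{j\ge i}(X^j)^*>\lambda\Big)\le\sum_{j\ge i}\P\big((X^j)^*>(1-q)q^j\lambda\big)\le\frac{Cq^i}\lambda.
\]
So the series of the regular versions converges uniformly, and both assertions follow.

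In the second case, (\ref{smooth}) and Jensen's inequality give $\E|x+y|^2\le|x|^2+D\,\E|y|^2$ for every centered random vector $y$. On any finite grid we have $X_k(d)=S_{k,k-1}X_{k-1}(d)+d_k$. Therefore
\[
|X_k(d)|^2-D\sum_{j\le k}\E[|d_j|^2\,|\,\G_{j-1}]
\]
is a supermartingale. Optional stopping and refinement of the grid yield
\[
\P(X^*>\lambda)\le C\|M_T\|_2/\lambda
\]
for every square-integrable $M$. The regular version is obtained from (\ref{yosida}) as before.
\end{proof}

\begin{theorem}\label{thm-conv}
Suppose that Assumption \ref{ass-kappa} is fulfilled. Let $g:[0,T]\to(0,\infty)$ be integrable, and let $M$ be a driving martingale with
\[
\int_0^Ta_t\log^\kappa\Big(e+\frac{a_t}{g(t)}\Big)dt<\infty\quad\text{almost surely.}
\]
Then $X$ has a regular version on $[0,T]$. For every random variable $\Lambda>0$ we have, with $C=C(S,\kappa,T)$,
\begin{equation}\label{maximal}
\E\sup_{t\le T}\|X_t\|^2\le C\,\E\bigg[\Lambda\int_0^Tg(t)dt+\int_0^Ta_t\log^\kappa\Big(e+\frac{a_t}{\Lambda g(t)}\Big)dt\bigg].
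\end{equation}
\end{theorem}

\begin{proof}
If $\kappa>\vartheta(K_S)$, choose $K>K_S$ with $\kappa>\vartheta(K)$. Then $\|S_t\|\le Ke^{\omega t}$ for some $\omega\ge0$. Replacing $S_t$ by $e^{-\omega t}S_t$ and $dM_t$ by $e^{-\omega t}dM_t$ multiplies $X_t$ by $e^{-\omega t}$ and does not increase $a$. So in both cases of Assumption \ref{ass-kappa} we may suppose that Lemma \ref{lem-log} applies, and that $\|S_t\|\le K$ for some $K$. Rescaling $\Lambda$, we may also assume $\int_0^Tg\,dt=1$.

Put $\Gamma_t(v):=\int_0^ta_s\log^\kappa(e+a_s/(vg(s)))ds$ for $v>0$. This is finite and continuous in $t$, and non-increasing in $v$. If $\Gamma_T(v)\le v$ for a constant $v$, Lemma \ref{lem-log} applies to $v^{-1/2}M$. Stopping when $\Gamma_t(1)$ reaches $m\in\N$ therefore produces the regular version.

We derive (\ref{maximal}) by Burkholder's good-$\lambda$ method \cite{Bur}. Let
\[
Y^2:=\max\Big\{\Lambda,\ \Gamma_T(\Lambda),\ \sup_{t\le T}\|\Delta M_t\|^2\Big\}.
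\]
Then $\Gamma_T(v)\le v$ whenever $v\ge Y^2$. Since $\E\sup_{t\le T}\|\Delta M_t\|^2\le\E\int_0^Ta_tdt$, it suffices to prove $\|X^*\|_2\le C\|Y\|_2$.

For $\lambda>0$ and $\epsilon\in(0,1)$ define
\[
\varrho:=\inf\{t\le T:\|X_t\|>\lambda\},\qquad\varrho':=\inf\{t\le T:\Gamma_t(\epsilon^2\lambda^2)>\epsilon^2\lambda^2\}\wedge T.
\]
Let $M':=\int\one_{(\varrho,\varrho']}dM$, with convolution $X'$, and let $B:=\{X^*>\lambda\}=\{\varrho<\infty\}$. On $B\cap\{Y\le\epsilon\lambda\}$ we have $\varrho'=T$ and $\|X_\varrho\|\le\lambda+\|\Delta M_\varrho\|\le2\lambda$. On this event, locality of the stochastic integral and regularity of the paths also give $X_t=S_{t-\varrho}X_\varrho+X_t'$ for $t\ge\varrho$. Hence
\[
\{X^*>3K\lambda,\ Y\le\epsilon\lambda\}\subset B\cap\{(X')^*>\lambda\}.
\]
Suppose $\P(B)>0$. As $M'$ and its energy density vanish outside $B$, it remains a driving martingale with the same energy density under $\P(\cdot\,|\,B)$. Lemma \ref{lem-log}, applied to $M'/(\epsilon\lambda)$ under this measure, shows that
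\[
\P(X^*>3K\lambda)\le C_0\epsilon\,\P(X^*>\lambda)+\P(Y>\epsilon\lambda).
\]
This is trivially true if $\P(B)=0$. Choose $\epsilon$ with $9K^2C_0\epsilon\le\frac12$ and integrate against $2\lambda\,d\lambda$ over $(0,R)$. We obtain $\E(X^*\wedge R)^2\le18K^2\epsilon^{-2}\E Y^2$, and we let $R\to\infty$.
\end{proof}

\section{Existence and uniqueness of mild and weak solutions}\label{sec-spde}

We use the framework of \cite{FTT}. For an interval $I$, let $C_{\rm ad}(I)$ be the space of adapted continuous curves $I\to L^2(\Omega;H)$, and put $\|r\|_I:=\sup_{t\in I}\|r_t\|_2$. The coefficients $\alpha,\sigma,\gamma$ assign predictable integrands to each $r\in C_{\rm ad}(\R_+)$. In particular, they do not change when $r$ is replaced by a version. We write
\[
a(r)_t:=\|\sigma(r)_t\|_{L_2^0}^2+\int_E\|\gamma(r)(t,x)\|^2F(dx).
\]

\begin{assumption}\label{ass-lip}
We have $\E\int_0^T(\|\alpha(0)_t\|^2+a(0)_t)dt<\infty$ for all $T$. There is $L\in\mathcal L_{\rm loc}^2(\R_+)$ such that for all $t\ge0$ and $r^1,r^2\in C_{\rm ad}(\R_+)$
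\begin{align*}
\E\bigg[&\|\alpha(r^1)_t-\alpha(r^2)_t\|^2+\|\sigma(r^1)_t-\sigma(r^2)_t\|_{L_2^0}^2\\
&+\int_E\|\gamma(r^1)(t,x)-\gamma(r^2)(t,x)\|^2F(dx)\bigg]\le L(t)^2\|r^1-r^2\|_{[0,t]}^2.
\end{align*}
\end{assumption}

These are Assumptions 3.4 and 3.5 of \cite{FTT}. Up to null sets they imply the non-anticipation required in Assumption 3.3 there.

Let $M(r)$ be the driving martingale with integrands $\sigma(r)\one_{(t_0,\infty)}$ and $\gamma(r)\one_{(t_0,\infty)}$. Define $\Xi(r)$ by $\Xi(r)|_{[0,t_0]}:=h$ and
\[
\Xi(r)_t:=S_{t-t_0}h_{t_0}+\int_{t_0}^tS_{t-s}\alpha(r)_sds+\int_0^tS_{t-s}dM(r)_s,\quad t\ge t_0.
\]
A \emph{mild solution} of (\ref{spde}) is a fixed point of $\Xi$. A \emph{weak solution} satisfies the integrated equation when tested against $\mathcal D(A^*)$. For every $C_0$-semigroup, weak solutions are mild, and mild solutions with square-integrable noise coefficients are weak \cite[Lemmas 7.6, 7.7]{FTT}.

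For $r\in C_{\rm ad}$ we put $r_t^*:=\sup\{\|r_s\|:s\in[0,t]\cap\mathbb Q\}$. By mean-square continuity, $\|r_s\|\le r_t^*$ almost surely for each $s\le t$.

\begin{assumption}\label{ass-growth}
There are a strictly positive function $g\in\mathcal L_{\rm loc}^1(\R_+)$ and a measurable process $\eta\ge0$ such that
\[
\E\int_0^T\eta_t\log^\kappa\Big(e+\frac{\eta_t}{g(t)}\Big)dt<\infty\quad\text{for all }T,
\]
and, for each $r\in C_{\rm ad}(\R_+)$,
\[
a(r)_t\le\eta_t+g(t)(r_t^*)^2\quad\P\otimes dt\text{-almost everywhere.}
\]
\end{assumption}

\begin{theorem}\label{thm-main}
Let $S$ be a $C_0$-semigroup, $t_0\ge0$ and $h\in C_{\rm ad}[0,t_0]$. Suppose that Assumption \ref{ass-lip} and one of the following conditions are fulfilled:
\begin{enumerate}
\item $S$ is smoothly pseudo-contractive.
\item Assumption \ref{ass-growth} holds for some $\kappa>\vartheta(K_S)$, and $h_{t_0}^*\in L^2(\Omega)$.
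\end{enumerate}
Then (\ref{spde}) has an adapted, mean-square continuous, mild and weak solution with c\`adl\`ag paths on $[t_0,\infty)$. It is unique up to indistinguishability on this interval, and
\[
\E\sup_{t\in[t_0,T]}\|r_t\|^2<\infty\quad\text{for all }T\ge t_0.
\]
\end{theorem}

\begin{proof}
Assumption \ref{ass-lip} implies
\begin{equation}\label{apriori}
\E\int_0^T\big(\|\alpha(r)_t\|^2+a(r)_t\big)dt\le C_T(1+\|r\|_{[0,T]}^2).
\end{equation}
By the It\^o isometry and dominated convergence, $\Xi$ maps $C_{\rm ad}(\R_+)$ into itself, and
\[
\|\Xi(r^1)-\Xi(r^2)\|_{[0,t]}^2\le C_T\int_0^tL(s)^2\|r^1-r^2\|_{[0,s]}^2ds,\quad t\le T.
\]
So $\Xi$ has a unique fixed point $r$. Let $r^{(0)}$ be the constant continuation of $h$ and $r^{(m+1)}:=\Xi(r^{(m)})$. These iterates converge to $r$ with respect to each $\|\cdot\|_{[0,T]}$. The first two terms of $\Xi(r)$ are continuous, and their supremum over $[t_0,T]$ is controlled in $L^2$ by (\ref{apriori}). It remains to treat the convolution of $M(r)$. Under condition (1), Theorem \ref{thm-conv} with $\kappa=0$ does this directly.

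Assume (2) and fix $T\ge t_0$. Let $\bar r\in C_{\rm ad}(\R_+)$ satisfy $\bar r_T^*\in L^2$, and put $\Lambda:=1+\epsilon(\bar r_T^*)^2$ with $\epsilon>0$. Wherever $a(\bar r)>2\eta$, Assumption \ref{ass-growth} gives $a(\bar r)\le2\Lambda g/\epsilon$. Thus, almost everywhere on $\Omega\times[0,T]$,
\[
a(\bar r)\log^\kappa\Big(e+\frac{a(\bar r)}{\Lambda g}\Big)\le2\eta\log^\kappa\Big(e+\frac{2\eta}g\Big)+a(\bar r)\log^\kappa\Big(e+\frac2\epsilon\Big).
\]
Hence Theorem \ref{thm-conv} applies to $M(\bar r)$. It shows that $\Xi(\bar r)$ has a c\`adl\`ag version on $[t_0,T]$ and that
\begin{equation}\label{recursion}
\E(\Xi(\bar r)_T^*)^2\le C_\epsilon(1+\|\bar r\|_{[0,T]}^2)+C\epsilon\,\E(\bar r_T^*)^2,
\end{equation}
where $C$ does not depend on $\epsilon$, and neither constant depends on $\bar r$. Choose $\epsilon$ with $C\epsilon\le\frac12$. The iterates are bounded with respect to $\|\cdot\|_{[0,T]}$, so (\ref{recursion}) shows that $(r^{(m)})_T^*$ is bounded in $L^2$. Passing to the limit on finite sets of rational times gives $r_T^*\in L^2$. We may now take $\bar r=r$, which proves the assertion.
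\end{proof}

\begin{remark}
In condition (2) the choice $\kappa=1$ is admissible for every semigroup, and the requirement on $h$ is automatic when $t_0=0$.
\end{remark}

\section{Equations with state dependent coefficients}\label{sec-markov}

Let $\alpha:\R_+\times H\to H$, $\sigma:\R_+\times H\to L_2^0$ and $\gamma:\R_+\times H\times E\to H$ be measurable. The next result shows that the dilation hypothesis can simply be deleted from Corollaries 10.6 and 10.9 of \cite{FTT}.

\begin{corollary}\label{cor-markov}
Let $S$ be any $C_0$-semigroup. Suppose that $\alpha(t,\cdot)$, $\sigma(t,\cdot)$ and $\gamma(t,\cdot,\cdot)$ are Lipschitz maps from $H$ into $H$, $L_2^0$ and $L^2(F;H)$, respectively, with constant $L(t)$. Suppose also that $L$ and the norms of their values at $0$ belong to $\mathcal L_{\rm loc}^2(\R_+)$. Then, for each $h_0\in L^2(\Omega,\F_0,\P;H)$, the equation
\[
dr_t=(Ar_t+\alpha(t,r_t))dt+\sigma(t,r_t)dW_t+\int_E\gamma(t,r_{t-},x)\tilde\mu(dt,dx),\quad r_0=h_0,
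\]
has a unique adapted, c\`adl\`ag, mean-square continuous mild and weak solution. It satisfies $\E\sup_{t\le T}\|r_t\|^2<\infty$ for all $T$.
\end{corollary}

\begin{proof}
Evaluate the coefficients at a predictable version of $r\in C_{\rm ad}(\R_+)$. Then Assumption \ref{ass-lip} holds. The function $g:=1+4L^2+2a(0)$ is deterministic and locally integrable, and $a(r)_t\le g(t)(1+\|r_t\|^2)$. So Assumption \ref{ass-growth} holds with $\eta=g$ and $\kappa=1$, and Theorem \ref{thm-main} applies. For a c\`adl\`ag process, the predictable version, $r$ and $r_-$ agree $\P\otimes dt$-almost everywhere, so they give the same integrals.
\end{proof}

\section{Optimality of the exponent}\label{sec-sharp}

As in \cite{VvW}, our semigroups are Schauder multipliers on a conditional trigonometric basis. In order to control the energy density we construct the integrand explicitly: the noise locates the time of observation by a binary search.

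\begin{theorem}\label{thm-sharp}
Let $K\ge1$ and $\kappa:=\vartheta(K)$. There exist a separable Hilbert space $H$, an analytic $C_0$-semigroup $S$ with $K_S=K$, and a driving martingale $M=\int\Phi\,dW$ such that almost surely
\[
\int_0^\infty a_t\log^\kappa(e+a_t)dt\le1\qquad\text{and}\qquad\sup_{t\in[0,1]\cap\mathbb Q}\|X_t\|=\infty.
\]
If $F(E)=\infty$, the same holds for a martingale of the form $M=\iint\Psi\,d\tilde\mu$.
\end{theorem}

\begin{proof}
For an interval $J$ we define a real martingale $\beta^J$ with energy density $\one_J/|J|$. In the Wiener case, $\beta^J:=|J|^{-1/2}\int\one_Jd\beta$, where $\beta$ is a standard Brownian component of $W$. In the Poisson case,
\[
\beta_t^J:=(|J|F(B))^{-1/2}\tilde\mu((J\cap[0,t])\times B),
\]
where $B$ depends only on $|J|$ and $|J|^{-1}\le F(B)<\infty$. The total increment $\xi$ of $\beta^J$ is independent of the past, and $\E\xi=0$, $\E\xi^2=1$, $\E\xi^4\le4$. By H\"older's inequality, $\E\xi^+\ge\frac14$.

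Fix $K'>K$, put $\kappa':=\vartheta(K')>\kappa$, and fix an interval $[s_0,s_0+4\delta]$ with rational endpoints. For $n\ge2$ let $H'$ be the span of the unit vectors $f_1,\dots,f_n$ which Proposition \ref{prop-lower} provides for $K'$. Define
\[
\delta_j:=\delta n^{1-j},\qquad S_t'f_j:=e^{-t/\delta_j}f_j,
\]
and let $A'$ be the generator of $S'$. The functions $e^{-x}$ and $xe^{-x}$ vanish at infinity and have total variation at most $1$ on $\R_+$. Summation by parts therefore gives $\|S_t'\|\le K'$ and $\|tA'S_t'\|\le K'$.

For $j=1,\dots,n$ we define recursively $J_j:=(s_{j-1},s_{j-1}+\delta_{j+1}]$, the total increment $\xi_j$ of $\beta^{J_j}$, and
\[
s_j:=s_{j-1}+\delta_{j+1}+\delta_j\one_{\{\xi_j\le0\}}.
\]
The $s_j$ are stopping times with finitely many rational values. They satisfy $s_n\le s_0+4\delta$ and $0\le s_n-s_j\le4\delta_j/n$, and the $\xi_j$ are independent. Put
\[
M':=b\,n^{-1/2}\sum_{j=1}^nf_j\beta^{J_j},\qquad b:=n^{-(\kappa+\kappa')/4}.
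\]
Its energy density satisfies $\int a'dt=b^2$ and $a'\le n^n/\delta$. Hence
\begin{equation}\label{cost}
\int a_t'\log^\kappa(e+a_t')dt\le b^2\log^\kappa(e+n^n/\delta)\to0\quad\text{as }n\to\infty.
\end{equation}
Let $X'$ be the convolution of $M'$ with $S'$. The coefficient of $f_j$ in $X_{s_n}'$ is $bn^{-1/2}$ times
\[
\exp\Big(-\one_{\{\xi_j\le0\}}-\frac{s_n-s_j}{\delta_j}\Big)\int_{J_j}\exp\Big(-\frac{s_{j-1}+\delta_{j+1}-u}{\delta_j}\Big)d\beta_u^{J_j}.
\]
This differs from $\chi_j:=\xi_j\exp(-\one_{\{\xi_j\le0\}})$ by at most $5/n$ in $L^2$. The $\chi_j$ are independent, have variance at most $1$, and $\E\chi_j=(1-e^{-1})\E\xi_j^+\ge\frac18$. Consequently,
\[
\Big\|X_{s_n}'-b\,n^{-1/2}\sum_j(\E\chi_j)f_j\Big\|_2\le5b.
\]
By Proposition \ref{prop-lower}, the deterministic vector on the left has norm at least $cb\,n^{\kappa'/2}$ with $c>0$ independent of $n$. This tends to infinity, so $\|X_{s_n}'\|\to\infty$ in probability.

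For each $k\in\N$ we carry out this construction with $K'=K+1/k$ on the interval $[1-2^{1-k},1-2^{-k}]$. We take $n$ so large that the bound in (\ref{cost}) and the probability $\P(\|X_{s_n}'\|\le k)$ are both at most $2^{-k}$. Let $H$, $S$ and $M$ be the orthogonal direct sums. Then $S$ is an analytic $C_0$-semigroup, and $M$ satisfies the required integral bound. By the Borel--Cantelli lemma, $X$ is almost surely unbounded on $[0,1]\cap\mathbb Q$. Each summand is finite dimensional, so its semigroup tends to the identity in norm as $t\downarrow0$. Hence $K_S\le K$, and $K_S<K$ would contradict Theorem \ref{thm-conv}.
\end{proof}

\begin{remark}
The process $X$ solves (\ref{spde}) with coefficients that do not depend on $r$. They satisfy Assumption \ref{ass-lip}, and Assumption \ref{ass-growth} for every $\kappa\le\vartheta(K)$. Thus Theorem \ref{thm-conv} and part (2) of Theorem \ref{thm-main} hold for all semigroups with $K_S=K$ if and only if $\kappa>\vartheta(K)$. We do not decide whether the endpoint becomes admissible under the stronger hypothesis $\|S_t\|\le Ke^{\omega t}$ with $K>1$.
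\end{remark}

\section{The optimal condition on the semigroup}\label{sec-char}

Let $\epsilon_1,\epsilon_2,\dots$ be independent symmetric signs. A \emph{strategy} consists of finitely many times $0\le\tau_1\le\dots\le\tau_N$ and vectors $y_1,\dots,y_N\in H$, where $\tau_j$ and $y_j$ are functions of $\epsilon_1,\dots,\epsilon_{j-1}$. The construction of the norm in the following proof is modelled on Pisier's renorming theorem \cite{Pis}.

\begin{theorem}\label{thm-char}
For a $C_0$-semigroup $S$ the following statements are equivalent:
\begin{enumerate}
\item $S$ is smoothly pseudo-contractive.
\item The conclusion of Theorem \ref{thm-main} holds for all initial data and all coefficients satisfying Assumption \ref{ass-lip}.
\item There are $\omega,C_1\ge0$ such that $\tilde S_t:=e^{-\omega t}S_t$ satisfies, for all strategies,
\begin{equation}\label{strategy}
\E\Big\|\sum_{j=1}^N\epsilon_j\tilde S_{\tau_N-\tau_j}y_j\Big\|^2\le C_1\sum_{j=1}^N\E\|y_j\|^2.
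\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is part of Theorem \ref{thm-main}.

(2) $\Rightarrow$ (3): Choose $\omega\ge0$ such that $\|\tilde S_t\|\le Ce^{-t}$, and let $\beta$ be a standard Brownian component of $W$. We apply (2) to coefficients that do not depend on $r$. For every predictable $\phi\in L^2(\Omega\times[0,2];H)$, the process $X_t=\int_0^t\tilde S_{t-s}\phi_sd\beta_s$ then has a c\`adl\`ag version with square-integrable supremum. The map $\phi\mapsto X$ has a closed graph by the It\^o isometry, so
\begin{equation}\label{closed}
\E\sup_{t\le2}\|X_t\|^2\le C\,\E\int_0^2\|\phi_s\|^2ds.
\end{equation}
Consider a strategy with $\tau_N\le1$, and let $0<\delta\le1/N$. We realize $\epsilon_j$, recursively, as the sign of the increment of $\beta$ over
\[
J_j:=(\tau_j+(j-1)\delta,\ \tau_j+j\delta].
\]
These intervals are disjoint, and $\tau_j,y_j$ are known when $J_j$ begins. By It\^o's representation theorem, $\epsilon_j=\int_{J_j}\phi_s^jd\beta_s$, where $\int_{J_j}|\phi_s^j|^2ds$ has conditional expectation $1$ at the beginning of $J_j$. For $\phi:=\sum_jy_j\phi^j\one_{J_j}$, the right-hand side of (\ref{closed}) equals $C\sum_j\E\|y_j\|^2$. The strategy involves only finitely many vectors, so strong continuity gives
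\[
\Big\|X_{\tau_N+N\delta}-\sum_j\epsilon_j\tilde S_{\tau_N-\tau_j}y_j\Big\|_2\to0\quad\text{as }\delta\to0.
\]
This proves (\ref{strategy}) when $\tau_N\le1$.

For a general strategy and an integer $i\ge0$, let $z_i$ be the sum in (\ref{strategy}) for the times $(\tau_j-i)^+\wedge1$ and the vectors $y_j\one_{\{i\le\tau_j<i+1\}}$. The original sum equals $\sum_{i\le\tau_N}\tilde S_{(\tau_N-i-1)^+}z_i$. By the exponential decay of $\tilde S$, its squared norm is at most $C\sum_i\|z_i\|^2$. The case already treated now gives (\ref{strategy}).

(3) $\Rightarrow$ (1): Taking $N=2$ and $y_2=0$ shows $\|\tilde S_t\|^2\le C_1$. Define
\[
b(x):=\sup\E\bigg[\Big\|\tilde S_{\tau_N}x+\sum_j\epsilon_j\tilde S_{\tau_N-\tau_j}y_j\Big\|^2-2C_1\sum_j\|y_j\|^2\bigg],
\]
where the supremum runs over all strategies. Then $\|x\|^2\le b(x)\le2C_1\|x\|^2$. The function $b$ is convex and $b(cx)=c^2b(x)$ for $c\in\R$, so $|x|:=b(x)^{1/2}$ is an equivalent norm. Adding $t$ to all times of a strategy shows $b(\tilde S_tx)\le b(x)$.

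Finally, take strategies for $x+y$ and $x-y$, and give them equal length by appending zero vectors. Start at time $0$ with the vector $y$, and continue with the first or the second strategy according to the first sign. This yields
\[
\tfrac12b(x+y)+\tfrac12b(x-y)-2C_1\|y\|^2\le b(x),
\]
and (\ref{smooth}) follows.
\end{proof}

By \cite[Thm.~8.8]{FTT}, every semigroup with a dilation has these properties. The converse is false. The estimate in the next proof is in the spirit of the multiplier theorem of Coifman, Rubio de Francia and Semmes \cite{CRS}. We use L\'epingle's inequality \cite{Lep}: the $3$-variation $v$ of a real square-integrable martingale $(m_k)_{k\le N}$ satisfies $\E v^2\le C\,\E m_N^2$ with an absolute constant.

\begin{proposition}\label{prop-example}
There is a smoothly pseudo-contractive semigroup on a separable Hilbert space which has no dilation (\ref{dilation}).
\end{proposition}

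\begin{proof}
Let $P_j$ be the averaging operator over the dyadic intervals of length $2^{-j}$ in $[0,1)$. Put $D_0:=P_0$ and $D_j:=P_j-P_{j-1}$. Let $H_n$ be the range of $P_n$ with the norm
\[
\|f\|^2:=\sum_{j=0}^n2^{j/2}\|D_jf\|_{L^2}^2\simeq\|f\|_{L^2}^2+\sum_{l<n}2^{l/2}\|f-P_lf\|_{L^2}^2,
\]
where the equivalence is uniform in $n$. Let $(f_k)_{k=0}^N$ be a square-integrable $H_n$-valued martingale. For a non-decreasing $\chi\in H_n$ with values in $\{0,\dots,N\}$, put $f_\chi(x):=f_{\chi(x)}(x)$. We claim that, with an absolute constant,
\begin{equation}\label{variation}
\E\max_\chi\|f_\chi\|^2\le C\,\E\|f_N\|^2.
\end{equation}

On a dyadic interval $J$ of length $2^{-j}$, the values of $D_jf_k$ form a real martingale. Let $v_J$ be its $3$-variation, and put $w_j^2:=\sum_J2^{-j}v_J^2$. Then $\E w_j^2\le C\,\E\|D_jf_N\|_{L^2}^2$. For $l\ge j$ and a dyadic interval $I\subset J$ of length $2^{-l}$, let $o_I$ be the oscillation of this martingale over the times $\chi(I)$. Since $\chi$ is monotone, $\sum_{I\subset J}o_I^3\le v_J^3$. By H\"older's inequality,
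\[
\sum_{I\subset J}2^{-l}o_I^2\le2^{-j}2^{-2(l-j)/3}v_J^2.
\]
On each $I$ of length $2^{-l}$ we compare $f_\chi$ with the constant $P_lf_{\min\chi(I)}$. This gives
\[
\|f_\chi-P_lf_\chi\|_{L^2}\le\big\|\max_k|f_k-P_lf_k|\big\|_{L^2}+\sum_{j\le l}2^{-(l-j)/3}w_j.
\]
Multiply by $2^{l/4}$ and sum the squares over $l$. As $\frac14<\frac13$, Young's convolution inequality controls the last term. Doob's inequality controls the first term, and also $\|f_\chi\|_{L^2}$. This proves (\ref{variation}).

Let $b:=400$, and let $\lambda\in H_n$ be equal to $b^{k+1/2}$ on the $k$-th interval, $0\le k<2^n$. Define $S_t^nf:=e^{-t\lambda}f$. For a strategy in $H_n$ put $f_k:=\sum_{j\le k}\epsilon_jy_j$. Then
\[
\sum_j\epsilon_jS_{\tau_N-\tau_j}^ny_j=\int_0^\infty e^{-u}(f_N-f_{\chi_u})du,\qquad\chi_u(x):=\#\{j:\lambda(x)(\tau_N-\tau_j)\ge u\}.
\]
Each $\chi_u$ is non-decreasing, so (\ref{variation}) gives (\ref{strategy}) with $\omega=0$, uniformly in $n$. Hence $S:=\bigoplus_nS^n$ is a bounded $C_0$-semigroup satisfying (\ref{strategy}). By Theorem \ref{thm-char} it is smoothly pseudo-contractive.

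Suppose that (\ref{dilation}) holds. We use the classical transference argument. For $\rho\in L^1(0,1)$ and $u(s):=U_{-s}x\,\one_{[-1,1]}(s)$, we have $(\rho*u)(s)=U_{-s}\int\rho(t)U_tx\,dt$ for $s\in[0,1]$. Plancherel's theorem therefore implies
\begin{equation}\label{transference}
\Big\|\int_0^1\rho(t)S_tf\,dt\Big\|\le C\|\hat\rho\|_\infty\|f\|.
\end{equation}
Take $\rho:=\sum_{0\le j<2^n}(-1)^jb^j\one_{(0,b^{-j})}$. Its Laplace transform is $\sum_j(-1)^j\varphi(z/b^j)$, where $\varphi(z):=(1-e^{-z})/z$. For $\operatorname{Re}z\ge0$ we have $|\varphi(z)-1|\le|z|$ and $|\varphi(z)|\le2/|z|$. Hence $\|\hat\rho\|_\infty$ is bounded uniformly in $n$. At $z=b^{k+1/2}$, the Laplace transform differs by less than $\frac14$ from $\sum_{k<j<2^n}(-1)^j$, which equals $-1$ for even $k$ and $0$ for odd $k$. For the constant function $f=1\in H_n$, the integral in (\ref{transference}) thus has norm at least $\frac14 2^{n/4}$, while $\|f\|=1$. For large $n$ this is a contradiction.
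\end{proof}

\appendix

\section{Basic sequences in Hilbert spaces}\label{app}

Vectors $u_1,\dots,u_n$ in a real Hilbert space have \emph{basis constant at most $K$} if
\[
\Big\|\sum_{i\le j}c_iu_i\Big\|\le K\Big\|\sum_{i\le n}c_iu_i\Big\|
\]
for all $j$ and all real $c_i$. The same inequality then holds for complex $c_i$ in the complexification. Let $K>1$ and $\vartheta:=\vartheta(K)\in(0,1)$. Minimizing $\|x+cy\|$ over $c$ shows that the condition is equivalent to
\begin{equation}\label{angle}
|\langle x,y\rangle|\le\rho\|x\|\|y\|,\qquad\rho:=\sqrt{1-K^{-2}}=\sin\frac{\pi\vartheta}2,
\end{equation}
for all $j$, all $x\in\operatorname{span}\{u_i:i\le j\}$ and all $y\in\operatorname{span}\{u_i:i>j\}$.

Estimates of the following type, with some power gain over the triangle inequality, go back to Gurari\u{\i} and Gurari\u{\i} \cite{GG} and to James \cite{Jam}. We need the exact exponent. Our proof is suggested by the Helson--Szeg\H{o} theorem \cite{HeSz}. Integrals are taken over the unit circle with normalized arc length.

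\begin{proposition}\label{prop-upper}
If $u_1,\dots,u_n$ have basis constant at most $K$, then, with $C$ depending only on $K$,
\[
\Big\|\sum_{i=1}^nu_i\Big\|^2\le Cn^{\vartheta(K)}\sum_{i=1}^n\|u_i\|^2.
\]
\end{proposition}

\begin{proof}
Put $u_i:=0$ for $i\notin\{1,\dots,n\}$, and let $\hat u(z):=\sum_iz^iu_i$ and $w:=\|\hat u\|^2$. We estimate the maximum of $w$ on the circle. Replacing $u_i$ by $z_0^iu_i$ with $|z_0|=1$ preserves (\ref{angle}), so we may assume that the maximum is attained at $z=1$.

Let $r:=1-\frac1{2n}$ and $f(z):=(1-rz)^{(\vartheta-1)/2}=\sum_{l\ge0}c_lz^l$, where the $c_l$ are real. For $j\in\mathbb Z$ put
\[
x_j:=\sum_{l\ge0}c_lu_{j-l},\qquad y_j:=\sum_{l\ge0}c_lu_{j+1+l}.
\]
On the circle, $\sum_jz^jx_j=f\hat u$ and $\sum_jz^jy_j=\overline{zf}\,\hat u$. We apply (\ref{angle}) to each pair $x_j,y_j$ and sum over $j$. With $G:=f^2$, Parseval's identity gives
\[
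\Big|\int zGw\Big|\le\rho\int|G|w.
\]
Since $|1-z|\le2|1-rz|$, we have $|(1-z)G|\le4$. Therefore
\begin{equation}\label{test}
\int(\operatorname{Re}G-\rho|G|)w\le4\int w=4\sum_i\|u_i\|^2.
\end{equation}
The integrand on the left is non-negative, because $|\arg G|\le(1-\vartheta)\frac\pi2$ and $\rho=\cos((1-\vartheta)\frac\pi2)$. For $z=e^{it}$ with $|t|\le\frac1{2n}$ we have $|\arg(1-rz)|\le\frac\pi4$ and $|1-rz|\le\frac1n$. On this arc, therefore,
\[
\operatorname{Re}G-\rho|G|\ge\Big(\cos\frac{(1-\vartheta)\pi}4-\cos\frac{(1-\vartheta)\pi}2\Big)n^{1-\vartheta}.
\]
Moreover $w\ge\frac12w(1)$ on the arc, by Bernstein's inequality for trigonometric polynomials of degree at most $n$. Inserting both bounds into (\ref{test}) gives $w(1)\le Cn^\vartheta\sum_i\|u_i\|^2$.
\end{proof}

The exponent is attained by Babenko's conditional basis \cite{Bab}. We include the computation of its basis constant.

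\begin{proposition}\label{prop-lower}
There are unit vectors $f_1,f_2,\dots$ in a real Hilbert space and a constant $c>0$ such that, for each $n$, the vectors $f_1,\dots,f_n$ have basis constant at most $K$ and
\[
\Big\|\sum_{j=1}^nc_jf_j\Big\|\ge c\,n^{(1+\vartheta(K))/2}\min_jc_j\quad\text{for all }c_1,\dots,c_n>0.
\]
\end{proposition}

\begin{proof}
Let $w(e^{it}):=|\cot(t/2)|^\vartheta$. Let $f_j$ be the normalized function $z^j$ in $L^2(w)$, and take the real span. The inner products are real because $w$ is even in $t$. The function
\[
G(z):=\cos\frac{\pi\vartheta}2\,\Big(\frac{1+z}{1-z}\Big)^\vartheta
\]
belongs to the Hardy space $H^1$, and $|w-G|=\rho w$ on the circle. For $x,y$ as in (\ref{angle}), the product $y\bar x$ is a polynomial in $z$ vanishing at $0$. Hence
\[
\Big|\int y\bar xw\Big|=\Big|\int y\bar x(w-G)\Big|\le\rho\|x\|\|y\|,
\]
which is (\ref{angle}). Finally, for $|t|\le\frac1n$ we have $\operatorname{Re}\sum_jc_je^{ijt}\ge n\cos(1)\min_jc_j$, and the integral of $w$ over this arc is at least a constant multiple of $n^{\vartheta-1}$.
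\end{proof}

\end{document}
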